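\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Regularity thresholds for stratified states]{Regularity thresholds for the stability of stratified states in the incompressible porous media equation and the Stokes transport system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stably stratified states in a periodic channel. For the incompressible porous media equation, we prove asymptotic stability for densities that are merely Lipschitz across their level curves, provided that the gradient has some H\"older or critical Besov regularity along them. The profile may be any decreasing bi-Lipschitz function, and the only boundary condition is a necessary one. The result covers small $C^{1,\alpha}$ perturbations, and it leads to stability in $H^k$ for every real $k>2$. For the Stokes transport system, we show that the Sobolev threshold is $5/2$: stratified states are stable in $H^k$ for $5/2<k\le4$ and unstable for $1\le k\le5/2$.
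\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega=\T\times(0,1)$, where $\T=\R/2\pi\mathbb Z$. We write points as $(x,y)$ and call the two components of $\p\Omega$ the walls. We consider a density that solves
\[
\rho_t+u\cdot\nabla\rho=0,\qquad \nabla\cdot u=0,\qquad \rho(0)=\rho_0,
\]
where the velocity obeys one of the laws
\[
\begin{cases}
u+\nabla P=-\rho e_2,\quad u_2=0\text{ on }\p\Omega,&\text{(IPM)}\\
-\Delta u+\nabla P=-\rho e_2,\quad u=0\text{ on }\p\Omega.&\text{(Stokes)}
\end{cases}
\]
In both cases $u=(-\Psi_y,\Psi_x)$. For the incompressible porous media (IPM) equation, $-\Delta\Psi=\rho_x$ and $\Psi=0$ on the walls. For the Stokes transport system, $\Delta^2\Psi=\rho_x$ and $\Psi=\Psi_y=0$ on the walls.

Every function $\rho_s(y)$ is a steady state. If $\rho_s'<0$, nearby solutions are expected to converge to $\rho_0^*(y)$, the decreasing function of $y$ that is equimeasurable with $\rho_0$. We ask how much regularity this requires, and we discuss the two equations in turn.

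\subsection{The IPM equation}
Elgindi \cite{E} proved the stability of the linear profile on $\R^2$ and $\T^2$ in $H^{20}$. Castro, C\'ordoba and Lear \cite{CCL} treated the channel in $H^{10}$, and the regularity was lowered in \cite{BCP,JK}. Park \cite{P} used the potential energy to prove that $\rho_s=1-y$ is stable in the channel under small $H^k_0$ perturbations, for integers $k\ge3$, with $\|\rho(t)-\rho_0^*\|_{L^2}\lesssim t^{-k/2}$.

Without boundaries, every real $k>2$ has since been reached: on $\T\times\R$ by Bianchini, Jo, Park and Wang \cite{BJPW}, and on $\R^2$ by Bianchini, Crin-Barat, Shou and Wang \cite{BCSW} and by Li and Li \cite{LL}. The paper \cite{BCSW} also covers the critical space $\dot B^1_{2,1}\cap\dot B^2_{2,1}$. In the channel, the closest work is that of Banihashemi, Mohammadkhani and Nguyen \cite{BMN}. They treat integers $k\ge3$ and smooth profiles, with compatibility conditions on the even normal derivatives of both the perturbation and the profile, and they leave real $k>2$ open. In the other direction, there is instability below $H^2$ \cite{KY}, and on $\R^2$ the equation is ill-posed near stable profiles in $H^2$ \cite{BCM} and in $W^{1,\infty}$ \cite{XY}.

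All of these stability theorems require at least two derivatives in $L^2$. We show that in the vertical direction one bounded derivative is enough.

Call $\rho$ \emph{admissible} if it is Lipschitz, constant on each wall, and $\operatorname{ess\,inf}(-\rho_y)>0$. Its level curves are then graphs, and we define its \emph{displacement} $\eta$ by
\begin{equation}\label{eta}
\rho(x,z+\eta(x,z))=\rho^*(z),\qquad (x,z)\in\Omega.
\end{equation}
The function $\eta$ is Lipschitz, vanishes on the walls, and has zero mean in $x$. We measure regularity only along the level curves. Put
\[
\omega_p(f,\delta)=\operatorname*{ess\,sup}_{z}\sup_{|h|\le\delta}\|f(\cdot+h,z)-f(\cdot,z)\|_{L^p(\T)}.
\]
For $0<\alpha<1$ and $1<p<\infty$, define
\[
\|f\|_{X^\alpha}=\|f\|_{L^\infty}+\sup_{0<\delta\le1}\frac{\omega_\infty(f,\delta)}{\delta^\alpha},\qquad
\|f\|_{X_p}=\|f\|_{L^\infty}+\int_0^1\frac{\omega_p(f,\delta)}{\delta^{1/p}}\frac{d\delta}\delta .
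\]
Throughout, $X$ is any one of these spaces. It contains every bounded function of $z$. To describe how vertical regularity improves the decay, we set, for $0\le\beta<1$,
\begin{equation}\label{Abeta}
A_\beta=\|\nabla\eta_0\|_X+\sup_{0<\delta\le1}\delta^{-\beta}\inf\big\{\|g\|_X+\delta\|f\|_X:\ \p_z^2\eta_0=\p_zg+\p_xf\big\}.
\end{equation}
The choice $g=\p_z\eta_0$, $f=0$ shows that $A_0\le2\|\nabla\eta_0\|_X$. We write $\jp t=1+t$.

\begin{theorem}\label{main}
Let $0<\gamma\le1$, $0\le\beta<1$ and $1/2<\mu<1$. There are $\epsilon,C>0$, depending only on $\gamma,\beta,\mu$ and $X$, with the following property. Let $\rho_0$ be admissible, with displacement $\eta_0$, and assume that
\[
\gamma\le-\p_z\rho_0^*\le\gamma^{-1},\qquad\|\nabla\eta_0\|_X\le\epsilon .
\]
Then the IPM equation has a global admissible solution, unique among solutions that are Lipschitz on bounded time intervals. For all $t\ge0$,
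\begin{align}
\|\eta_z(t)\|_X+\jp t^{1/2}\|\eta_x(t)\|_X&\le CA_\beta\jp t^{-\beta/2},\label{main1}\\
\|\nabla u_2(t)\|_{L^\infty}&\le CA_\beta\jp t^{-\mu-\beta/2}.\label{main2}
\end{align}
In particular, $\|\rho(t)-\rho_0^*\|_{L^\infty}\le CA_\beta\jp t^{-(1+\beta)/2}$.
\end{theorem}

With $\beta=0$, the theorem gives stability in the norm $\|\nabla\eta\|_X$ and convergence at the rate $t^{-1/2}$, with no continuity of $\p_y\rho_0$ in $y$. For $\beta>0$, the quantity $A_\beta$ need not be small. We next state two consequences in the usual variables, with $\theta_0=\rho_0-\rho_s$.

\begin{corollary}\label{holder}
Let $\rho_s\in C^3([0,1])$ with $\rho_s'<0$, and let $\theta_0$ vanish on the walls. If $0<\alpha<1$ and $\epsilon=\|\theta_0\|_{C^{1,\alpha}}$ is small enough, then the solution is global and
\[
\|\rho(t)-\rho_s\|_{W^{1,\infty}}\le C\epsilon,\qquad\|\rho(t)-\rho_0^*\|_{L^\infty}\le C\epsilon\jp t^{-(1+\alpha)/2}.
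\]
The same holds with $\alpha=0$ if $\epsilon=\|\theta_0\|_{B^{1+2/p}_{p,1}}$ is small enough, where $1<p<\infty$.
\end{corollary}

\begin{theorem}\label{sobolev}
Let $k>2$ be real, and let $\rho_s\in C^\infty([0,1])$ with $\rho_s'<0$. If $k\ge5/2$, assume that the even reflection of $\rho_s'$ across the walls lies in $W^{\lceil k\rceil+1,\infty}$. Let $\epsilon$ be the norm of the odd reflection of $\theta_0$ in $H^k(\T\times\R/2\mathbb Z)$. If $\epsilon$ is small enough, then the solution is global and
\[
\|\rho(t)-\rho_s\|_{H^k(\Omega)}\le C\epsilon,\qquad\|\rho(t)-\rho_0^*\|_{L^2}\le C\epsilon\jp t^{-k/2}.
\]
\end{theorem}

For $2<k<5/2$, the hypothesis says only that $\theta_0$ is small in $H^k(\Omega)$ and vanishes on the walls. For integer $k$, it follows from the hypotheses of \cite{P} or of \cite{BMN}. So Theorem~\ref{sobolev} contains their IPM stability estimates and answers the question in \cite{BMN} about real exponents.

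The boundary condition in Theorem~\ref{main} cannot be removed.

\begin{proposition}\label{walls}
If a global solution of the IPM equation satisfies $\sup_t\|\nabla\rho(t)\|_{L^\infty}<\infty$, then $\rho_0$ is constant on each wall.
\end{proposition}

\begin{remark}
The equation linearized at $1-y$ has the solutions $e^{-t/(1+\pi^2n^2)}\cos x\sin(\pi ny)$. Taking $n\sim t^{1/2}$ shows that the exponent $(1+\alpha)/2$ in Corollary~\ref{holder} is optimal for that equation. In view of the ill-posedness in $W^{1,\infty}(\R^2)$ \cite{XY}, one should not expect to replace $X$ by $L^\infty$. We do not treat profiles whose derivative vanishes somewhere.
\end{remark}

\subsection{Stokes transport system}
Dalibard, Guillod and Leblond \cite{DGL} proved stability in $H^6$ and identified the limit as $\rho_0^*$. Leblond \cite{Leb} proved instability below $H^2$, so a regularity threshold lies between these spaces, as noted in \cite{DGL}. Park \cite{P} lowered the upper bound to $H^4$. The analogy with the IPM equation suggests that the threshold is $2$. This is false.

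\begin{theorem}\label{stokes}
Let $\rho_s\in C^\infty([0,1])$ with $\rho_s'<0$, and consider the Stokes transport system.
\begin{enumerate}
\item[(i)] Let $5/2<k\le4$. If $\theta_0\in H^k\cap H^2_0$ and $\epsilon=\|\theta_0\|_{H^k}$ is small enough, then
\[
\|\rho(t)-\rho_s\|_{H^k}\le C\epsilon,\qquad\|\rho(t)-\rho_0^*\|_{L^2}\le C\epsilon\jp t^{-k/4}\qquad(t\ge0).
\]
\item[(ii)] Let $1\le k\le5/2$. For all $\epsilon,M>0$ there is $\theta_0\in C_c^\infty(\Omega)$ such that $\|\theta_0\|_{H^k}\le\epsilon$ and $\sup_t\|\rho(t)-\rho_s\|_{H^k}>M$.
\end{enumerate}
\end{theorem}

The case $k=4$ is due to Park, who states it for $\rho_s\in H^4$. We do not consider $k>4$.

\subsection{A sketch of the proofs}
We use the label $z$ in \eqref{eta} as vertical coordinate. These isopycnal coordinates were applied to the IPM equation in \cite{BCSW}, and the displacement also underlies the energy estimates of \cite{P}. In these coordinates particles move only horizontally.

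The norm in Theorem~\ref{main} is critical. The shear $\p_yu_1$ decays only like $t^{-1/2}$, so the flow map need not stay uniformly Lipschitz. Nor do we obtain a bound on $\int\|\nabla u_2\|_{L^\infty}dt$ when $\beta=0$, although most earlier proofs rest on one (\cite{LL} is an exception).

To estimate the solution at time $t$, we label the particles by their positions \emph{at time $t$}. The equation becomes the linearized one with quadratic sources, and there is no transport term. The sources vanish at time $t$, which compensates for the nonintegrable kernel $(t-s)^{-1}$ of the linear problem. The rate at which they vanish is controlled by a H\"older norm in time along trajectories, and we estimate this norm together with the others. The last device comes from the theory of maximal regularity for analytic semigroups \cite{Lun}.

For the Stokes system, the total shear produced by a perturbation involves $\p_y^2\theta_0$. In $H^k$ with $k>5/2$ this leads to a bounded shear, and the stability proof closes. For $k\le5/2$ the shear can be arbitrarily large, and it then amplifies a high-frequency wave packet. Wave packets are used in this way for the Euler equations in \cite{BL}.

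\subsection{Organization and notation}
Section~\ref{sec2} contains the linear estimates. Section~\ref{sec3} treats the IPM equation, and Section~\ref{sec4}, which is independent of both, treats the Stokes system. Implicit constants may depend on the fixed parameters of each statement, but not on time. In Sections~\ref{sec2} and~\ref{sec3}, $\|\cdot\|$ is the norm of $X$ or the operator norm on $X$, and $N^2(z)=-\p_z\rho_0^*(z)\in[\gamma,\gamma^{-1}]$.

\section{Preparation: tangential regularity and linear estimates}\label{sec2}

\subsection{The space $X$}
We use three standard properties.
\begin{enumerate}
\item[(X1)] $X$ is a Banach algebra.
\item[(X2)] Let $\chi(\cdot,z)$ be homeomorphisms of $\T$ with $R^{-1}\le\chi_x\le R$. Then $f\mapsto f(\chi(x,z),z)$ is an isomorphism of $X$, with bounds depending only on $R$ and $X$.
\item[(X3)] Let $\Delta_l$, $l\ge0$, be the Littlewood--Paley blocks in $x$, and let $\Delta_{-1}$ be the mean in $x$. Then
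\[
\|f\|_{X^\alpha}\approx\sup_l2^{l\alpha}\|\Delta_lf\|_{L^\infty},\qquad\|f\|_{X_p}\approx\sum_l2^{l/p}\|\Delta_lf\|_{L^\infty_zL^p_x}.
\]
\end{enumerate}
Property (X1) follows from the definition. Property (X2) holds because, for each $z$, the $L^p$ modulus of continuity is comparable to $\inf\{\|f_1\|_{L^p}+\delta\|\p_xf_2\|_{L^p}:f=f_1+f_2\}$. Property (X3) is the usual characterization of Besov norms, combined with Bernstein's inequality.

\subsection{Resolvent and semigroup bounds}
The next lemma is a version, uniform in a parameter, of the partial Schauder estimates for layered media; compare \cite{CKV,DK}.

\begin{lemma}\label{resolvent}
Let $V=1+N^2/\lambda$ and $\varpi=(1+|\lambda|^{-1})^{1/2}$, where $\lambda\ne0$ and $|\arg\lambda|\le3\pi/4$. Alternatively, let $V=\varpi=1$. For $f,g\in X$, the equation $-\phi_{zz}-V\phi_{xx}=f_x+g_z$ has a unique solution $\phi\in H^1_0$, and
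\[
\varpi\|\phi_x\|+\|\phi_z\|\lesssim\varpi^{-1}\|f\|+\|g\|.
\]
\end{lemma}

\begin{proof}
At horizontal frequency $n$ the equation reads
\[
-W''+n^2VW=inF+G',\qquad W(0)=W(1)=0 .
\]
If $n=0$, then $W'=\int_0^1G-G$. For the other frequencies we allow complex $n$ with $|n|\ge1/4$ and $|\arg(\pm n)|\le\pi/16$. Put $\kappa=|n|\varpi$ and $R=\varpi^{-1}\|F\|_{L^\infty}+\|G\|_{L^\infty}$.

We have $|V|\approx\varpi^2$, and the numbers $1$ and $n^2V(z)$ all lie in one sector of opening $7\pi/8$. After a rotation, the associated form is therefore coercive for $\|W'\|_{L^2}^2+\kappa^2\|W\|_{L^2}^2$. So $W$ exists, is unique, and is holomorphic in $n$. Testing with $e^{-2c\kappa|z-z_0|}\overline W$, for a small fixed $c>0$, gives
\[
\int_0^1e^{-2c\kappa|z-z_0|}\big(|W'|^2+\kappa^2|W|^2\big)\,dz\lesssim\kappa^{-1}R^2 .
\]
The function $Z=W'+G$ satisfies $Z'=n^2VW-inF$. The one-dimensional Sobolev inequality, on an interval of length comparable to $\kappa^{-1}$ that contains $z_0$, now yields $\kappa|W(z_0)|+|Z(z_0)|\lesssim R$.

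Thus the functionals $(\varpi^{-1}F,G)\mapsto\varpi nW(z_0)$ and $(\varpi^{-1}F,G)\mapsto Z(z_0)$, which are continuous on $L^2$, have kernels $\mathcal K(n,z_0,\cdot)$ that are uniformly bounded in $L^1(0,1)$. Cauchy's estimates give $\|\p_n^j\mathcal K\|_{L^1}\lesssim|n|^{-j}$ for real $|n|\ge1/2$ and $j\le2$. If $\varphi(2^{-l}n)$ is the symbol of $\Delta_l$, two summations by parts give
\[
\sup_{z_0}\int_\T\int_0^1\Big|\sum_n\varphi(2^{-l}n)\mathcal K(n,z_0,z)e^{inx}\Big|\,dz\,dx\lesssim1 .
\]
Hence the asserted estimate holds on each block in $L^\infty_zL^p_x$, and (X3) completes the proof.
\end{proof}

Let $Y$ be the space of functions $\phi$ that vanish on the walls and have $\nabla\phi\in X$, with norm $\|\nabla\phi\|$. Let $D=-\Delta$ with Dirichlet conditions. By the case $V=1$ of the lemma, the operator
\[
L=-D^{-1}\p_x(N^2\p_x)
\]
is bounded on $Y$. For $i,l\in\{x,z\}$, set
\[
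K_{il}(s)=\p_ie^{-sL}D^{-1}\p_l,\qquad e_x=\tfrac12,\quad e_z=0 .
\]

\begin{lemma}\label{kernel}
For $j=0,1,2$ and $s\ge0$, we have $\|K_{il}^{(j)}(s)\|\lesssim\jp s^{-j-e_i-e_l}$.
\end{lemma}

\begin{proof}
For $s\le1$ this follows from the boundedness of $L$. By Lemma~\ref{resolvent}, $\lambda+L$ is invertible on $Y$ when $\lambda\ne0$ and $|\arg\lambda|\le3\pi/4$, and
\[
(\lambda+L)^{-1}D^{-1}=\lambda^{-1}(-\p_z^2-V\p_x^2)^{-1}.
\]
Since $\varpi^{-2}\le|\lambda|$, we get $\|\p_i(\lambda+L)^{-1}D^{-1}\p_l\|\lesssim|\lambda|^{e_i+e_l-1}$. Now write $e^{-sL}$ as the Dunford integral over the boundary of $\{|\arg\lambda|\le3\pi/4,\ |\lambda|\ge1/s\}$ and differentiate in $s$.
\end{proof}

\subsection{Sources that are small at the final time}
For $0\le s\le t$ we write $d=\jp{t-s}/\jp t$. Note that $\jp t^{-1}\le d\le1$.

\begin{lemma}\label{duhamel}
Let $b_l^0\in X$ and $b_l\in C^1([0,t];X)$, and let $\zeta\in C([0,t];Y)$ solve
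\begin{equation}\label{lin}
\zeta(s)+L\int_0^s\zeta=D^{-1}\sum_{l=x,z}\p_l\big(b_l^0+b_l(s)\big).
\end{equation}
Assume that
\begin{equation}\label{source}
\|b_l^0\|\le M\jp t^{e_l},\qquad\|b_l(s)\|\le M\jp t^{e_l}d^{\mu+e_l}\big(\jp t/\jp s\big)^{1/2}.
\end{equation}
Then, for $0<\tau\le t/4$,
\begin{align}
\|\p_i\zeta(t)\|&\lesssim M\jp t^{-e_i},\label{Da}\\
\Big\|\nabla\zeta(t)-\frac1\tau\int_{t-\tau}^t\nabla\zeta\Big\|&\lesssim M\big(\jp\tau/\jp t\big)^\mu,\label{Db}\\
\|\nabla\p_s\zeta(t)\|&\lesssim M\jp t^{-\mu}+\sum_l\|b_l'(t)\|.\label{Dc}
\end{align}
\end{lemma}

\begin{proof}
Fix $i$ and $l$, and drop these indices from $K$ and $b$. The contribution of the index $l$ to $\p_i\zeta(s)$ is
\[
K(s)b^0+\p_s\int_0^sK(s-s')b(s')\,ds'.
\]
By Lemma~\ref{kernel}, the first term satisfies all three estimates. At $s=t$, the second term equals
\[
K(0)b(t)+\int_0^tK'(r)b(t-r)\,dr .
\]
With $\pi(r)=(\jp t/\jp{t-r})^{1/2}$, the hypothesis reads $\|b(t-r)\|\le M\jp t^{-\mu}\jp r^{\mu+e_l}\pi(r)$. The weight $\pi$ is bounded on $[0,t/2]$, and its integral over $[0,t]$ is $O(\jp t)$. Since $\mu>e_i$, we have $\int_0^t\jp r^{\mu-1-e_i}\pi\,dr\lesssim\jp t^{\mu-e_i}$. This proves \eqref{Da}.

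The average of the second term over $[t-\tau,t]$ is
\[
\int_0^tK_\tau(r)b(t-r)\,dr,\qquad K_\tau(r)=\tau^{-1}\big(K(r)-K(r-\tau)\mathbf 1_{r>\tau}\big).
\]
On $r\le2\tau$ we estimate $K'$ and $K_\tau$ separately. We have $\|K'(r)\|\lesssim\jp r^{-1-e_l}$ and $\int_0^{2\tau}\|K_\tau\|\lesssim\jp\tau^{-e_l}$. So this range, like the term $K(0)b(t)$, contributes $O(M\jp t^{-\mu}\jp\tau^\mu)$. On $r\ge2\tau$ we use $\|K'-K_\tau\|\lesssim\tau\jp r^{-2-e_l}$ together with
\[
\int_{2\tau}^t\jp r^{\mu-2}\pi\,dr\lesssim\jp\tau^{\mu-1},
\]
which holds because $\mu<1$. This proves \eqref{Db}.

Finally, the derivative of the second term at $s=t$ is $K(0)b'(t)+K'(0)b(t)+\int_0^tK''(r)b(t-r)\,dr$. The last integral bound, with $\tau=0$, gives \eqref{Dc}.
\end{proof}

\section{Stability in the IPM equation}\label{sec3}

\subsection{Preliminaries for the IPM}
We construct solutions in the form $\rho(t,\Phi(t,x,z))=\rho_0^*(z)$. Here $\Phi=(x+\xi,z+\zeta)$ follows the particles, and $\zeta=0$ on the walls. Put $\{f,g\}=f_xg_z-f_zg_x$ and $U=u\circ\Phi$. Darcy's law says that $\nabla\cdot u=0$, that $\operatorname{curl}u=-\rho_x$, that $u$ is tangent to the walls, and that it has no circulation on the lower wall. In terms of $U$, it becomes
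\begin{equation}\label{darcy}
\begin{gathered}
\{U_1,\Phi_2\}+\{\Phi_1,U_2\}=0,\qquad\{U_1,\Phi_1\}+\{U_2,\Phi_2\}=-N^2\zeta_x,\\
U_2|_{\p\Omega}=0,\qquad\int_\T(U_1\p_x\Phi_1)|_{z=0}\,dx=0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{local}
If $\|\nabla(\xi,\zeta)\|$ is small, then \eqref{darcy} has a unique solution with $\nabla U\in X$. It is a Lipschitz function of $\nabla(\xi,\zeta)$, and $\|\nabla U\|\lesssim\|\zeta_x\|$.

Consequently, admissible data at a time $T$ with $\|\nabla\eta(T)\|$ small give an admissible solution on $[T,T+1]$. Its map $\Phi$, normalized by $\Phi(T)=(x,z+\eta(T))$, satisfies $\nabla\Phi\in C^1([T,T+1];X)$ and
\begin{equation}\label{short}
\|\p_t\nabla\Phi\|\lesssim\|\eta_x(T)\|.
\end{equation}
\end{lemma}

\begin{proof}
First consider the system
\[
\p_xU_1+\p_zU_2=g,\qquad\p_xU_2-\p_zU_1=f,\qquad U_2|_{\p\Omega}=0,
\]
where $\int_\Omega g=0$. It forces $U_2=-D^{-1}(f_x+g_z)$. The two equations then prescribe a closed form $dU_1$. Its period in $x$ is independent of $z$, and it vanishes because $\int_\Omega g=0$. So $U_1$ is determined up to a constant, and Lemma~\ref{resolvent} gives $\|\nabla U\|\lesssim\|f\|+\|g\|$.

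The equations \eqref{darcy} have this form, with
\[
g=-\{U_1,\zeta\}-\{\xi,U_2\},\qquad f=-N^2\zeta_x-\{U_1,\xi\}-\{U_2,\zeta\}.
\]
Here $\int_\Omega g=0$, since $\zeta$ and $U_2$ vanish on the walls. A Neumann series, using (X1), proves the first assertion. The circulation condition fixes the constant in $U_1$.

We then solve the ordinary differential equation $\p_t\Phi=U$. Gr\"onwall's inequality gives $\|\zeta_x(t)\|\lesssim\|\eta_x(T)\|$ on $[T,T+1]$, which implies \eqref{short} and preserves the smallness. The map $\Phi$ is a bi-Lipschitz homeomorphism of $\overline\Omega$. Hence $u=U\circ\Phi^{-1}$ is Lipschitz and satisfies Darcy's law, and $\rho$ is transported by $u$.
\end{proof}

The velocity is an $L^2$-bounded linear function of the density. So two Lipschitz solutions satisfy $\frac d{dt}\|\rho-\tilde\rho\|_{L^2}\le\|\nabla\rho\|_{L^\infty}\|\rho-\tilde\rho\|_{L^2}$, which gives uniqueness.

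Set $(v,w)(t,x,z)=u(t,x,z+\eta)$ and $J=1+\eta_z$. Applying \eqref{darcy} and Lemma~\ref{local} with $(\xi,\zeta)=(0,\eta)$, we obtain
\begin{equation}\label{static}
Jv_x+w_z=\eta_xv_z,\qquad v_z=Jw_x+(N^2-w_z)\eta_x,\qquad\|\nabla(v,w)\|\lesssim\|\eta_x\|.
\end{equation}

\subsection{The equation in the labels of the final time}
Consider a solution on $[0,T]$ obtained by finitely many applications of Lemma~\ref{local}, and fix $t\le T$. For $0\le s\le t$, define $\chi$ by
\[
\p_s\chi=v(s,\chi,z),\qquad\chi(t,x,z)=x .
\]
Write $f^\sharp(s,x,z)=f(s,\chi(s,x,z),z)$, with the convention $f_x^\sharp=(f_x)^\sharp$. Set
\[
\zeta=\eta^\sharp,\qquad m=\chi_x,\qquad\sigma=\chi_z/\chi_x,\qquad c=J(t)m^{-3}.
\]
By Lemma~\ref{local}, (X1) and (X2), the functions $\nabla\zeta$, $m$, $\sigma$ and $c$ are $C^1$ in $s$ with values in $X$. The chain rule and the conservation of area give
\begin{equation}\label{kin}
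\begin{gathered}
\zeta_x=m\eta_x^\sharp,\qquad\zeta_z=\eta_z^\sharp+\sigma\zeta_x,\qquad mJ^\sharp=J(t),\\
\p_s\zeta=w^\sharp,\qquad\p_sm=mv_x^\sharp,\qquad\p_s\sigma=v_z^\sharp/m .
\end{gathered}
\end{equation}
Define
\[
H=\sigma(m-1)+(c-1)\zeta_x,\qquad F=\big[N^2(m^{-2}-1)+3cv_x^\sharp-m^{-2}w_z^\sharp\big]\zeta_x .
\]

\begin{proposition}\label{identity}
Let $\p_z^2\eta_0=\p_zg+\p_xf$ with $f,g\in X$. Then $\zeta$ solves \eqref{lin} with
\begin{align*}
b_z(s)&=\eta_z^\sharp(m-1)-\sigma\zeta_x,\qquad b_x(s)=H(s)-H(t)-\int_s^tF,\qquad b_z^0=-(g^\sharp m)\big|_{s=0},\\
b_x^0&=H(t)+\int_0^tF-\big[\sigma(m-1)+c\zeta_x+(\eta_z-g)^\sharp\sigma m+f^\sharp\big]_{s=0}.
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{static} and \eqref{kin}, $\p_s\sigma=c\,\p_s\zeta_x+m^{-2}(N^2-w_z^\sharp)\zeta_x$. Since $\p_sc=-3cv_x^\sharp$, this says that
\begin{equation}\label{curl}
\p_s(\sigma-c\zeta_x)=N^2\zeta_x+F .
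\end{equation}
The relation $mJ^\sharp=J(t)$ gives $\zeta_z=\eta_z(t)-(m-1)-b_z$. Moreover, $\p_zm=\p_x(\sigma m)$, because both sides equal $\chi_{xz}$. Therefore, in the sense of distributions,
\[
D\zeta=\p_x(\sigma-c\zeta_x+H)+\p_z\big(b_z-\eta_z(t)\big).
\]
Inserting the time integral of \eqref{curl}, we obtain
\[
D\zeta-\p_x\Big(N^2\int_0^s\zeta_x\Big)=\p_x\Big(H+\int_0^sF\Big)+\p_zb_z+\mathcal R,\qquad
\mathcal R=\p_x(\sigma-c\zeta_x)\big|_{s=0}-\p_z\eta_z(t).
\]
In the rest of the proof, $\sigma$, $m$, $c$, $\zeta$ and $\sharp$ are evaluated at $s=0$. From $J(t)=m+\eta_z^\sharp m$ we get
\[
\mathcal R=-\p_x\big(\sigma(m-1)+c\zeta_x\big)-\p_z(\eta_z^\sharp m).
\]
The form $(\p_z\eta_0-g)\,dx+f\,dz$ is closed. So is its pullback by the bi-Lipschitz map $(\chi,z)$, which means that
\[
\p_z\big((\eta_z-g)^\sharp m\big)=\p_x\big((\eta_z-g)^\sharp\sigma m+f^\sharp\big).
\]
Substituting this into $\mathcal R$ and applying $D^{-1}$ gives the claim.
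\end{proof}

\subsection{The a priori estimate}
Define
\[
E_\beta(T)=\sup_{t\le T}\jp t^{\beta/2}\Big(\|\eta_z(t)\|+\jp t^{1/2}\|\eta_x(t)\|+\sup_{t/2\le s\le t}d^{-\mu}\big\|\nabla\eta(t)-(\nabla\eta)^\sharp(s)\big\|\Big),
\]
where $\sharp$ refers to the labels of time $t$. This quantity is finite, since $d\ge\jp t^{-1}$.

\begin{proposition}\label{apriori}
There is $\epsilon_1>0$ such that $E_0(T)\le\epsilon_1$ implies $E_\beta(T)\lesssim A_\beta$, as well as \eqref{main2} on $[0,T]$.
\end{proposition}

\begin{proof}
Fix $t\le T$ and put $\Theta=E_0E_\beta\jp t^{-\beta/2}$.

\textbf{The change of labels.} Since $m=J(t)/J^\sharp$, we have $1/2\le m\le2$. So (X2) applies with uniform constants. Next, $m-1=(\eta_z(t)-\eta_z^\sharp)/J^\sharp$, and $d\ge1/2$ when $s\le t/2$. Using also \eqref{static} and \eqref{kin}, we find for $0\le s\le t$ that
\begin{equation}\label{msigma}
\|m-1\|\lesssim E_0d^\mu,\qquad\|c-1\|\lesssim E_0,\qquad\|\sigma\|\lesssim\int_s^t\|\eta_x\|\lesssim E_\beta\jp t^{(1-\beta)/2}d .
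\end{equation}

\textbf{The sources.} In each product we bound one factor by $E_0$ and the other by $E_\beta$. First,
\[
\|b_z(s)\|\lesssim E_0E_\beta\big(\jp s^{-\beta/2}d^\mu+\jp t^{(1-\beta)/2}d\,\jp s^{-1/2}\big)\lesssim\Theta d^\mu\big(\jp t/\jp s\big)^{1/2}.
\]
Second,
\[
\|F(s)\|\lesssim E_0E_\beta\big(d^\mu+\jp s^{-1/2}\big)\jp s^{-(1+\beta)/2},\qquad\sup_s\|H(s)\|+\int_0^t\|F\|\lesssim\Theta\jp t^{1/2}.
\]
Now let $s\ge t/2$. Since $\jp t^{-1/2}\le d^{1/2}$, we have $\int_s^t\|F\|\lesssim\Theta\jp t^{1/2}d^{3/2}$. Writing $H=\sigma(m-1)+(J(t)m^{-2}-m)\eta_x^\sharp$ and using the last term of $E_\beta$, we also get
\[
\|H(s)-H(t)\|\lesssim\Theta\big(\jp t^{1/2}d^{1+\mu}+d^\mu\big)\lesssim\Theta\jp t^{1/2}d^{\mu+1/2}.
\]
Hence $\|b_x(s)\|\lesssim\Theta\jp t^{1/2}d^{\mu+1/2}$ for all $s\in[0,t]$.

By \eqref{Abeta} with $\delta=\jp t^{-1/2}$, we can choose $f$ and $g$ such that
\[
\|g\|+\jp t^{-1/2}\|f\|\le2A_\beta\jp t^{-\beta/2}.
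\]
We may assume that $\|g\|\le\|\p_z\eta_0\|\le E_0$, since otherwise the pair $g=\p_z\eta_0$, $f=0$ does better. By \eqref{msigma}, the bounds \eqref{source} then hold with
\[
M=C(A_\beta+E_0E_\beta)\jp t^{-\beta/2}.
\]

\textbf{Closing the estimate.} Since $\zeta(t)=\eta(t)$, the bound \eqref{Da} controls the first two terms of $E_\beta$. For the third, put $h(s)=(\nabla\eta)^\sharp(s)$ and
\[
\delta_\tau(s)=h(s)-\frac1\tau\int_{s-\tau}^sh .
\]
For $s\ge t/2$, the difference $\nabla\zeta(s)-h(s)=((m-1)\eta_x^\sharp,\sigma\zeta_x)$ has norm $O(\Theta d^\mu)$. So \eqref{Db} gives $\|\delta_\tau(t)\|\lesssim M(\jp\tau/\jp t)^\mu$ for $\tau\le t/4$. If $\tau\le t/8$, the same argument with final time $t-\tau$, followed by (X2), gives the same bound for $\delta_\tau(t-\tau)$. The identity
\[
h(t)-h(t-\tau)=2\delta_{2\tau}(t)-\delta_\tau(t)-\delta_\tau(t-\tau)
\]
now yields $\|h(t)-h(t-\tau)\|\lesssim M(\jp\tau/\jp t)^\mu$ for $\tau\le t/8$. For $t/8\le\tau\le t/2$, this follows from \eqref{Da} at the two times. We conclude that $E_\beta\lesssim A_\beta+E_0E_\beta$. Hence $E_\beta\lesssim A_\beta$ if $\epsilon_1$ is small.

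\textbf{The vertical velocity.} At $s=t$ we have $m=1$ and $\sigma=0$. Then \eqref{kin} gives
\[
b_z'(t)=\eta_zv_x-\eta_xv_z,\qquad b_x'(t)=\eta_zw_x-\eta_xw_z .
\]
By \eqref{static}, both have norm $O(E_0\|\nabla w\|+\|\eta_x\|^2)$. So \eqref{Dc} gives
\[
\|\nabla w(t)\|\lesssim M\jp t^{-\mu}+E_0\|\nabla w(t)\|+\Theta\jp t^{-1}.
\]
We absorb the middle term. Since $|\nabla u_2|\lesssim|\nabla w|$ at corresponding points, \eqref{main2} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $C_1$ be a large constant. Suppose that the solution exists on $[0,T]$ with $E_0(T)\le C_1A_0$, as it does for $T=0$. By Lemma~\ref{local}, it extends to $T'=T+\jp T^{-1/2}$.

In the labels of time $T$, the gradient $\nabla\eta$ is a rational function of $\nabla\Phi$. By \eqref{short}, it varies along the particles by at most
\[
C\jp T^{-1/2}\|\eta_x(T)\|\le CE_0(T)\jp T^{-1}
\]
during $[T,T']$. Since $d\ge\jp t^{-1}$, it follows from (X2) that $E_0(T')\le C_2E_0(T)$, with $C_2$ independent of $T$. If $\epsilon$ is small, then $C_2C_1A_0\le\epsilon_1$. Proposition~\ref{apriori} with $\beta=0$ then restores the bound $E_0(T')\le C_1A_0$.

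These times tend to infinity, so the solution is global. Proposition~\ref{apriori} gives \eqref{main1} and \eqref{main2}. Finally, $\eta$ has zero mean in $x$, so \eqref{eta} gives $\|\rho-\rho_0^*\|_{L^\infty}\le\gamma^{-1}\|\eta\|_{L^\infty}\lesssim\|\eta_x\|$. \qed

\subsection{Proof of Corollary~\ref{holder}}
Define $\nu$ by $\p_y\rho_0(x,z+\eta_0)=\rho_s'(z)(1+\nu)$, and let $\ell(z)$ be the mean in $x$ of $(1+\nu)^{-1}$. Differentiating \eqref{eta}, and using that $\eta_0$ has zero mean, we get
\[
\p_x\eta_0=-\frac{\p_x\theta_0(x,z+\eta_0)}{\rho_s'(z)(1+\nu)},\qquad1+\p_z\eta_0=\frac1{\ell(1+\nu)},\qquad N^2=-\frac{\rho_s'}\ell .
\]
These formulas show successively that $\p_x\eta_0$, $\eta_0$, $\nu$ and $\p_z\eta_0$ are $O(\epsilon)$ in $L^\infty$. Hence $\rho_s'(z+\eta_0)-\rho_s'(z)$ has Lipschitz norm $O(\epsilon)$.

In the H\"older case, it follows that $\|\nabla\eta_0\|_{C^\alpha}\lesssim\epsilon$. Extend $j=\p_z\eta_0$ evenly in $z$, and let $S_r$ be mollification in $z$ at scale $r$. Since $j$ has zero mean in $x$, the functions
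\[
g=\sum_{l\ge0}(1-S_{\delta2^{-l}})\Delta_lj,\qquad f=\sum_{l\ge0}\p_x^{-1}\p_zS_{\delta2^{-l}}\Delta_lj
\]
satisfy $\p_zj=\p_zg+\p_xf$. Their $l$th terms are bounded by $C\epsilon\delta^\alpha2^{-l\alpha}$ and $C\epsilon\delta^{\alpha-1}2^{-l\alpha}$, respectively. By (X3), $A_\alpha\lesssim\epsilon$ for $X=X^\alpha$.

In the Besov case, extend $\nabla\theta_0$ to $\T\times\R$, and let $h_l$ be its isotropic dyadic blocks. Bernstein's inequality in $y$ gives
\[
\omega_p\big(h_l(x,z+\eta_0),\delta\big)\lesssim\min(1,2^l\delta)\,2^{l/p}\|h_l\|_{L^p}.
\]
So $\|h_l(x,z+\eta_0)\|_{X_p}\lesssim2^{2l/p}\|h_l\|_{L^p}$. Summing over $l$ and using (X1), we get $\|\nabla\eta_0\|_{X_p}\lesssim\epsilon$.

In both cases Theorem~\ref{main} applies. The Lipschitz bound follows from $\nabla\rho(x,z+\eta)=N^2J^{-1}(\eta_x,-1)$ and $N^2=-\rho_s'+O(\epsilon)$. \qed

\subsection{Proof of Theorem~\ref{sobolev}}
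Choose $0<\alpha<\min(1,k-2)$ and $\mu=1-\alpha/4$. Since $H^k\subset C^{1,\alpha}$, the preceding proof and Theorem~\ref{main} give a global solution with
\begin{equation}\label{integ}
\int_0^\infty\|\nabla u_2\|_{L^\infty}\,dt\lesssim\epsilon,\qquad\int_0^\infty\|\rho_x\|_{L^2}^2\,dt\lesssim\epsilon^2 .
\end{equation}
Write $\rho=\rho_s(y-\vartheta)$. Reflect $\vartheta$ and $\Psi$ oddly, and $\rho_s'$ evenly, across the walls. On $\T\times\R/2\mathbb Z$ we then have
\[
\vartheta_t+u\cdot\nabla\vartheta=\Psi_x,\qquad-\Delta\Psi=a\vartheta_x,\qquad a=-\rho_s'(y-\vartheta)\ge\min|\rho_s'|.
\]
While $\|\vartheta\|_{H^k}$ is small, it is comparable to the $H^k$ norm of the odd reflection of $\rho-\rho_s$, and $a$ is bounded in $W^{1,\infty}\cap H^{k-1}$. For $k\ge5/2$, these are the usual composition estimates on the torus. For $k<5/2$, we compose on $\Omega$ and then reflect. This is allowed because odd reflection is bounded on $H^k\cap H^1_0$ and even reflection is bounded on $H^{k-1}$.

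Put $\cD=\|\vartheta_x\|_{H^{k-1}}$. Then $\|\Psi\|_{H^{k+1}}\lesssim\cD$, so $u$ is as regular as $\vartheta$. The standard iteration gives a local $H^k$ solution, which agrees with ours by uniqueness. It remains to bound its norm.

Let $\Lambda=|\nabla|$, and denote the $L^2$ pairing by $(\cdot,\cdot)$. The Kato--Ponce inequality \cite{KP} gives
\[
\|[\Lambda^{k-1},a]f\|_{L^2}\lesssim\|\nabla a\|_{L^\infty}\|f\|_{H^{k-2}}+\|a\|_{H^{k-1}}\|f\|_{L^\infty}.
\]
By interpolation, we deduce that
\[
(\Lambda^k\vartheta,\Lambda^k\Psi_x)=-\big(\Lambda^{k-1}\vartheta_x,\Lambda^{k-1}(a\vartheta_x)\big)\le-c_0\cD^2+C\|\vartheta_x\|_{L^2}^2
\]
for some $c_0>0$. For the transport term we use the following estimate, whose analogue on $\T\times\R$ is due to \cite{BJPW}:
\begin{equation}\label{transport}
\big|\big(\Lambda^k\vartheta,\Lambda^k(u\cdot\nabla\vartheta)\big)\big|\lesssim\|\nabla u_2\|_{L^\infty}\|\vartheta\|_{H^k}^2+\cD^2\|\vartheta\|_{H^k}.
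\end{equation}
To prove it, use $\nabla\cdot u=0$ to write the left side as the modulus of a constant multiple of
\[
\sum_{\xi,\xi'}\big(|\xi|^{2k}-|\xi'|^{2k}\big)\big(\hat u(\xi-\xi')\cdot\xi'\big)\hat\vartheta(\xi')\overline{\hat\vartheta(\xi)} .
\]
Split the sum by a smooth cutoff in $|\xi-\xi'|/(|\xi|+|\xi'|)$. Where this ratio is small, we factor $\xi-\xi'$ out of $|\xi|^{2k}-|\xi'|^{2k}$. The Coifman--Meyer bound $L^\infty\times L^2\to L^2$ \cite{CM} then gives
\[
\|\nabla u_2\|_{L^\infty}\|\vartheta\|_{H^k}^2+\|\nabla u_1\|_{L^\infty}\cD\|\vartheta\|_{H^k},
\]
and $\|\nabla u_1\|_{L^\infty}\lesssim\cD$. In the other region we may assume, by symmetry, that $|\xi'|\le|\xi|\lesssim|\xi-\xi'|$. There the coefficient of $\hat\Psi(\xi-\xi')\hat\vartheta(\xi')\overline{\hat\vartheta(\xi)}$ is at most
\[
C|\xi-\xi'|^{k+1}|\xi|^{k-1}\big(|\xi_1||\xi'|+|\xi||\xi_1'|\big).
\]
Since $k>2$, we have $\sum|\xi'||\hat\vartheta|\lesssim\|\vartheta\|_{H^k}$ and $\sum|\xi_1'||\hat\vartheta|\lesssim\cD$. Young's convolution inequality finishes the proof of \eqref{transport}.

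Thus, while $\|\vartheta\|_{H^k}$ is small,
\[
\frac d{dt}\|\Lambda^k\vartheta\|_{L^2}^2+c_0\cD^2\lesssim\|\nabla u_2\|_{L^\infty}\|\Lambda^k\vartheta\|_{L^2}^2+\|\rho_x\|_{L^2}^2 .
\]
By \eqref{integ}, Gr\"onwall's inequality and continuity, $\sup_t\|\vartheta\|_{H^k}^2+\int_0^\infty\cD^2\lesssim\epsilon^2$.

The rate now follows from Park's argument \cite{P}. The energy
\[
\mathcal E=\int_\Omega(\rho-\rho_0^*)y=\frac12\int_\Omega N^2\eta^2
\]
controls $\|\rho-\rho_0^*\|_{L^2}^2$ and satisfies $\mathcal E'=-\|\nabla\Psi\|_{L^2}^2$. Poincar\'e's inequality in $x$ and interpolation give $\mathcal E\lesssim\|\Delta\Psi\|_{L^2}^2\lesssim|\mathcal E'|^{1-1/k}\cD^{2/k}$. Hence $(\mathcal E^{-1/(k-1)})'\gtrsim\cD^{-2/(k-1)}$ while $\mathcal E>0$. Jensen's inequality gives $\mathcal E(t)\lesssim t^{-k}\int_0^t\cD^2\lesssim\epsilon^2t^{-k}$, and also $\mathcal E(t)\le\mathcal E(0)\lesssim\epsilon^2$. \qed

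\subsection{Proof of Proposition~\ref{walls}}
The vorticity is bounded, so $u$ is log-Lipschitz and its flow maps each wall onto itself. The oscillation of $\rho$ on each wall is therefore conserved. Since $\frac d{dt}\int\rho y=-\|u\|_{L^2}^2$, there are times $t_n$ such that $u(t_n)\to0$ in $L^2$. Along a subsequence, $\rho(t_n)$ converges uniformly. The limit is independent of $x$, because $\rho_x=-\operatorname{curl}u$. So both oscillations vanish. \qed

\section{Stability in the Stokes transport system}\label{sec4}

Some symbols are redefined in this section. We call a function \emph{clamped} if it vanishes on the walls together with its normal derivative. Until Section~\ref{instab}, we assume the hypotheses of Theorem~\ref{stokes}(i), and we fix
\[
\delta=\min\Big\{\frac1{50},\frac{k-5/2}5\Big\},\qquad\sigma=\frac12+\delta .
\]

\subsection{Preliminaries for the Stokes transport system}
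Smooth data have global smooth solutions \cite[Theorem A.1]{DGL}. It suffices to prove (i) for smooth clamped $\theta_0$, with uniform constants. Indeed, such data are dense, rearrangement is continuous in $L^2$, and the $L^2$ stability estimate used in Section~\ref{sec3} also holds for this system.

We use the following fact \cite{IKT}, transferred to $\Omega$ by extension. If $g\in H^k$ is small and vanishes on the walls, then composition with $(x,y)\mapsto(x,y+g)$, and with its inverse, is uniformly bounded on $H^k$.

Write $\rho_0=\rho_s(y-g_0)$. Let $y+g_1(x,y)$ be the inverse of $y-g_0$ in the variable $y$. Let $\bar g_1$ be the mean of $g_1$ in $x$, and let $z+g_2(z)$ be the inverse of $y+\bar g_1(y)$. These functions $g_i$ are clamped and are $O(\epsilon)$ in $H^k$. Moreover, $\rho_0^*(z)=\rho_s(z+g_2(z))$. Define $q$ by
\[
\rho(t,x,y)=\rho_0^*(y-q(t,x,y)).
\]
Then $q_0=g_0-\bar g_1(y-g_0)$ is clamped and $\|q_0\|_{H^k}\lesssim\epsilon$. While $\|q\|_{H^k}$ is small,
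\begin{equation}\label{back}
\|\rho-\rho_s\|_{H^k}\lesssim\epsilon+\|q\|_{H^k},\qquad\|\rho-\rho_0^*\|_{L^2}\lesssim\|q\|_{L^2}.
\end{equation}
We have $q_t+u\cdot\nabla q=u_2$. Since $u$ and $\nabla u_2$ vanish on the walls, $q$ remains clamped.

The function $N^2=-\p_y\rho_0^*$ is uniformly positive and bounded in $H^{k-1}(0,1)\subset C^1$. Let $\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and inner product of $L^2(\Omega,N^2\,dx\,dy)$. The operator $B=N^{-2}\Delta^2$, with domain $H^4\cap H^2_0$, is self-adjoint and positive, and it commutes with $\p_x$. Put
\[
\Lambda=B^{1/4},\qquad\kappa=(1-\p_x^2)^{1/2},\qquad L=-\p_x^2B^{-1}.
\]
On the joint spectrum, $1\le\kappa\lesssim\Lambda$. On the nonzero horizontal modes, $L\approx\kappa^2\Lambda^{-4}$. In particular, $L$ is bounded. The equations become
\begin{equation}\label{qeq}
\begin{gathered}
q_t+Lq=-u\cdot\nabla q+\p_xB^{-1}e,\qquad\Psi=B^{-1}(q_x+e),\\
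e=\Big(\frac{N^2(y-q)}{N^2(y)}-1\Big)q_x .
\end{gathered}
\end{equation}

Elliptic regularity and interpolation \cite{LM} give $\|f\|_{H^s}\lesssim\|\Lambda^sf\|$ for $f$ in the domain of $\Lambda^s$ and $0\le s\le5$. They also give the reverse inequality for clamped $f$ when $3/2<s\le4$, and for $f\in H^1_0$ when $s=1$. Finally,
\begin{equation}\label{prod}
\begin{gathered}
\|f\|_{L^\infty}\lesssim\|\kappa^\sigma f\|_{H^\sigma},\\
\|fg\|_{H^{k-1}}\lesssim\|\kappa^\sigma f\|_{H^\sigma}\|g\|_{H^{k-1}}+\|\kappa^\sigma f\|_{H^{k-1}}\|g\|_{H^\sigma}.
\end{gathered}
\end{equation}
To see this, extend in $y$ and take Fourier transforms in $(x,y)$, with dual variables $(n,\xi)$. The first inequality is Cauchy--Schwarz. For the second, move the derivatives onto the factor of higher frequency. Then use Young's inequality in the forms $L^1*L^2\subset L^2$ and $\ell^1_nL^2_\xi*\ell^2_nL^1_\xi\subset L^2$.

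\subsection{Energy estimates}
\begin{lemma}\label{comm}
For smooth clamped $q$ and $\Psi$, with $u=(-\Psi_y,\Psi_x)$,
\[
\big|\big(\Lambda^kq,\Lambda^k(u\cdot\nabla q)\big)\big|\lesssim U\|\Lambda^kq\|^2+W\|\Lambda^{k+1}\Psi\|\,\|\Lambda^kq\|,
\]
where $U=\|\kappa^\sigma\Lambda^{2+\sigma}\Psi\|$ and $W=\|\kappa^\sigma\Lambda^{1+\sigma}q\|$, whenever the right side is finite.
\end{lemma}

\begin{proof}
By \eqref{prod}, $\|u\|_{W^{1,\infty}}\lesssim U$ and $\|\nabla q\|_{L^\infty}\lesssim W$. The function $u\cdot\nabla q$ is clamped, and
\[
\big(Bq,B(u\cdot\nabla q)\big)=\int N^{-2}\Delta^2q\,\big([\Delta^2,u\cdot\nabla]q+u\cdot\nabla\Delta^2q\big).
\]
We apply Moser's product estimate to the commutator and integrate the last term by parts. This gives
\begin{equation}\label{k4}
\big|\big(Bq,B(u\cdot\nabla q)\big)\big|\lesssim U\|Bq\|^2+W\|\Lambda^5\Psi\|\,\|Bq\|,
\end{equation}
which is the case $k=4$.

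Now let $k<4$. Put $R_\lambda=(1+\lambda^{-8}B^2)^{-1}$ and
\[
Q_\lambda(f)^2=\|(1-R_\lambda)f\|^2+\lambda^{-8}\|BR_\lambda f\|^2=((1-R_\lambda)f,f).
\]
The spectral theorem gives
\begin{equation}\label{spectral}
(\Lambda^kf,\Lambda^kg)=c_k\int_0^\infty((1-R_\lambda)f,g)\,\lambda^{2k-1}\,d\lambda .
\end{equation}
Write $q^\flat=R_\lambda q$ and $q^\sharp=q-q^\flat=\lambda^{-8}B^2q^\flat$. Let $u^\flat$ be the velocity with stream function $R_\lambda\Psi$. The functions $q^\flat$ and $R_\lambda\Psi$ are smooth and clamped, and $R_\lambda$ does not increase $U$ or $W$. We decompose
\[
(q^\sharp,u\cdot\nabla q)=(q^\sharp,u\cdot\nabla q^\sharp)+\big(q^\sharp,(u-u^\flat)\cdot\nabla q^\flat\big)+\lambda^{-8}\big(Bq^\flat,B(u^\flat\cdot\nabla q^\flat)\big).
\]
Integrate the first term by parts. In the second, use $\|u-u^\flat\|\lesssim Q_\lambda(\Lambda\Psi)$. To the third, apply \eqref{k4}. The result is
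\[
|(q^\sharp,u\cdot\nabla q)|\lesssim UQ_\lambda(q)^2+WQ_\lambda(\Lambda\Psi)Q_\lambda(q).
\]
The lemma follows from \eqref{spectral} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Decay estimates}
Set
\[
\cM(T)=\sup_{t\le T}\Big(\|\Lambda^kq(t)\|+\jp t^{5/4+\delta}\|L^{1+\delta}\Lambda^{k-1}q(t)\|\Big).
\]
In this subsection $t\le T$, and $\cM=\cM(T)$ is small. Let $\bar q$ be the mean of $q$ in $x$.

\begin{lemma}\label{decay}
Suppose that $0\le\nu\le5/4+\delta$, $b+4\nu\le k$ and $a+b+12\nu/5\le k$. Then
\[
\|\kappa^a\Lambda^b(q-\bar q)\|\lesssim\cM\jp t^{-\nu}.
\]
If $b\ge0$, the same bound holds for $q$.
\end{lemma}

\begin{proof}
Let $\tau=\nu/(5/4+\delta)$. H\"older's inequality on the spectrum gives $\|L^{\tau(1+\delta)}\Lambda^{k-\tau}q\|\le\cM\jp t^{-\nu}$. On the nonzero modes, this operator dominates $\kappa^{8\nu/5}\Lambda^{k-4\nu}$. That in turn dominates $\kappa^a\Lambda^b$, because $1\le\kappa\lesssim\Lambda$.

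For the mean, recall that the displacement $\eta$ of $\rho$ has zero mean in $x$, and note that $q(x,z+\eta)=\eta$. Hence $|q(x,z)-\eta(x,z)|\le\|\nabla q\|_{L^\infty}|\eta|$, and so $\|\bar q\|\lesssim\cM\|q\|$. It follows that $\|q\|\lesssim\|q-\bar q\|\lesssim\cM\jp t^{-k/4}$. Interpolation with $\|\Lambda^kq\|\le\cM$ gives the last assertion.
\end{proof}

\begin{lemma}\label{error}
We have $\|\Lambda^{k-4}e\|\lesssim\cM^{3/2}\jp t^{-5/4-\delta}$ and $\|\Lambda^{k-3}e\|\lesssim\cM^{3/2}\jp t^{-1-\delta}$.
\end{lemma}

\begin{proof}
Lemma~\ref{decay} and \eqref{prod} give
\[
\|q\|+\|q_x\|\lesssim\cM\jp t^{-k/4},\qquad\|q\|_{L^\infty}\lesssim\cM\jp t^{-(k-\sigma)/4}.
\]
Since $|e|\lesssim|q||q_x|$, we obtain
\[
\|e\|_{L^1}\lesssim\cM^2\jp t^{-k/2},\qquad\|e\|\lesssim\cM^2\jp t^{-(2k-\sigma)/4}.
\]
If $k<3$, then $H^{4-k}\subset L^\infty$, so $\|\Lambda^{k-4}e\|\lesssim\|e\|_{L^1}$. This proves the first claim for $k<3$. The $L^2$ bound proves the first claim for $k\ge3$ and the second claim for $k\le3$.

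If $k>3$, then $N^2$ is bounded in $C^{1,1/2}$, so
\[
\|\nabla e\|\lesssim\|q\|_{L^\infty}\|\nabla q_x\|+\big(\|q\|_{L^\infty}^{1/2}+\|\nabla q\|_{L^\infty}\big)\|q_x\|.
\]
In this range, Lemma~\ref{decay} gives $\|\nabla q_x\|\lesssim\cM\jp t^{-5/12}$ and $\|\nabla q\|_{L^\infty}\lesssim\cM\jp t^{-1/3}$. The three products decay with exponents at least $1.03$, $1.06$ and $1.08$, all larger than $1+\delta$. Since $e$ vanishes on the walls, $\|\Lambda^{k-3}e\|\lesssim\|e\|_{H^1}$, and the second claim follows.
\end{proof}

We now estimate $\Psi=B^{-1}(q_x+e)$. Each row below means that the quantity is at most $C\cM\jp t^{-\nu}$. The contribution of $q_x$ is bounded by Lemma~\ref{decay} with the stated $(a,b)$. The contribution of $e$ is bounded by the stated norm, using $\kappa\lesssim\Lambda$, and then by Lemma~\ref{error}.
\begin{equation}\label{table}
\begin{array}{l|l|l|l}
\text{quantity}&\nu&(a,b)&\text{norm of }e\\ \hline
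\|\Lambda^{k+1}\Psi\|&3/4&(1,k-3)&\|\Lambda^{k-3}e\|\\
\|\kappa^\sigma\Lambda^k\Psi\|&1&(1+\sigma,k-4)&\|\Lambda^{k-3}e\|\\
\|\kappa^\sigma\Lambda^{2+\sigma}\Psi\|&1+\delta&(1+\sigma,\sigma-2)&\|\Lambda^{k-3}e\|\\
\|\kappa^\sigma\Lambda^{1+\sigma}\Psi\|&5/4+\delta&(1+\sigma,\sigma-3)&\|\Lambda^{k-4}e\|
\end{array}
\end{equation}
In the last two rows, the condition $b+4\nu\le k$ is exactly $5/2+5\delta\le k$. The same condition gives
\begin{equation}\label{qlow}
\|\Lambda^{1+\sigma}q\|\lesssim\cM\jp t^{-1/4-\delta}.
\end{equation}

\subsection{Proof of Theorem~\ref{stokes}(i)}
Let $\cD=\|L^{1/2}\Lambda^kq\|\approx\|\kappa\Lambda^{k-2}(q-\bar q)\|$. Since $1+3\sigma\le k$, interpolation on the nonzero modes and \eqref{qlow} on the mean give
\[
W\lesssim\cD^\sigma\cM^{1-\sigma}+\cM\jp t^{-1/4-\delta}.
\]
By \eqref{qeq}, Lemmas~\ref{comm} and~\ref{error}, and \eqref{table},
\[
\frac12\frac d{dt}\|\Lambda^kq\|^2+\cD^2\lesssim\cM^{5/2}\jp t^{-1-\delta}+\cM^{3-\sigma}\jp t^{-3/4}\cD^\sigma .
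\]
Young's inequality bounds the last term by a small multiple of $\cD^2$ plus $C\cM^3\jp t^{-3/(3-2\delta)}$. This is integrable in time, so
\begin{equation}\label{top}
\sup_{t\le T}\|\Lambda^kq\|\lesssim\epsilon+\cM^{5/4}.
\end{equation}

Next, let $\mathcal N$ be the right side of the evolution equation in \eqref{qeq}. By \eqref{prod}, the second and fourth rows of \eqref{table}, \eqref{qlow} and Lemma~\ref{error},
\[
\|\Lambda^{k-1}\mathcal N\|\lesssim\cM^{3/2}\jp t^{-5/4-\delta}.
\]
On the nonzero modes, $\Lambda^{-1}\le L^{1/4}$. Duhamel's formula on $[t/2,t]$ therefore gives
\[
\|L^{1+\delta}\Lambda^{k-1}q(t)\|\lesssim\jp t^{-5/4-\delta}\|\Lambda^kq(t/2)\|+\int_{t/2}^t\jp{t-s}^{-1-\delta}\|\Lambda^{k-1}\mathcal N(s)\|\,ds .
\]
Together with \eqref{top}, this shows that $\cM\lesssim\epsilon+\cM^{5/4}$. The function $\cM(T)$ is continuous and $\cM(0)\lesssim\epsilon$. Hence $\cM(T)\lesssim\epsilon$ for all $T$. Now \eqref{back} and Lemma~\ref{decay} give both estimates. \qed

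\subsection{Proof of Theorem~\ref{stokes}(ii)}\label{instab}
Suppose that the assertion fails for some $\epsilon$ and $M$. Let $\theta_0\in C_c^\infty(\Omega)$ satisfy $\|\theta_0\|_{H^k}\le\epsilon/2$. Let $\rho$ be the corresponding solution, with flow $\Phi_t$.

\textbf{The flow is uniformly bi-Lipschitz.} Take $\phi\in C_c^\infty(\Omega)$ with small support and $\|\phi\|_{L^2}=1$, and let $\ell$ be one of the coordinates $x,y$. Set
\[
g_n(t)=(\phi\cos n\ell)\circ\Phi_t^{-1},\qquad G_n=c\epsilon n^{-k}g_n .
\]
For a small constant $c$ that does not depend on $\phi$, we have $\|G_n(0)\|_{H^k}\le\epsilon/2$ when $n$ is large. Let $(\rho^n,u^n)$ be the solution with data $\rho_0+G_n(0)$. Then $\|\rho^n-\rho\|_{H^k}\le2M$ at all times.

The remainder $R=\rho^n-\rho-G_n$ solves
\[
R_t+u^n\cdot\nabla R=-(u^n-u)\cdot\nabla(\rho+G_n),\qquad R(0)=0 .
\]
On a fixed time interval, $\nabla G_n$ is bounded uniformly in $n$, because $k\ge1$. Moreover,
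\[
\|u^n-u\|_{L^2}\lesssim\|G_n\|_{H^{-1}}+\|R\|_{L^2}=O(n^{-k-1})+\|R\|_{L^2}.
\]
Gr\"onwall's inequality gives $\|R(t)\|_{L^2}=O(n^{-k-1})$.

Fix $t$, and let $\Xi$ be the minimum of $|\nabla(\ell\circ\Phi_t^{-1})|$ on $\Phi_t(\operatorname{supp}\phi)$. Three integrations by parts give $\limsup_nn^3\|g_n\|_{H^{-3}}\le C\Xi^{-3}$. Since $\|g_n\|_{L^2}^2\to1/2$, interpolation gives $\limsup_nn^k\|g_n\|_{H^{-k}}\le C\Xi^{-k}$. Here $C$ does not depend on $t$, $\phi$ or $\theta_0$. Pairing $\rho^n-\rho$ with $g_n$, we obtain
\[
c\epsilon n^{-k}\big(\tfrac12+o(1)\big)\le CM(n\Xi)^{-k}.
\]
We let $n\to\infty$ and then shrink the support of $\phi$ to a point. Since $\det\nabla\Phi_t=1$, we conclude that
\begin{equation}\label{bilip}
\|\nabla\Phi_t\|_{L^\infty}+\|\nabla\Phi_t^{-1}\|_{L^\infty}\le M_1,
\end{equation}
where $M_1$ does not depend on $t$ or $\theta_0$.

\textbf{A constraint on the data.} Assume in addition that $\theta_0$ is small in $H^{5/2}$. Then $\rho_0$ is admissible and $|\nabla\eta_0|\le1$. Since $\frac d{dt}\int\rho y=-\|\nabla u\|_{L^2}^2$, there are times $t_j$ such that $u(t_j)\to0$ in $H^1$. By \eqref{bilip}, along a subsequence $\Phi_{t_j}$ converges uniformly to a bi-Lipschitz map $\Phi$ that has Jacobian $1$ and fixes the walls.

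Because $\rho_x=\Delta^2\Psi$, the limit $\rho_0\circ\Phi^{-1}$ is independent of $x$. So $\Phi$ maps each level curve of $\rho_0$ onto a horizontal circle. By conservation of area,
\[
\Phi(x,z+\eta_0(x,z))=(\chi(x,z),z),\qquad\chi_x=1+\p_z\eta_0 .
\]
The function $\chi$ is $CM_1$-Lipschitz. Integrating the second identity in $x$ and differentiating in $z$, we find
\begin{equation}\label{constraint}
\Big|\int_{-\pi/2}^{\pi/2}\p_z^2\eta_0(x,z)\,dx\Big|\le CM_1\qquad(0<z<1).
\end{equation}

\textbf{Choice of the data.} The space $H^{1/2}(\R)$ does not embed in $L^\infty$. So there is $f\in C_c^\infty(0,1)$, even about $1/2$, with $\|f\|_{H^{5/2}}$ arbitrarily small and $|f''(1/2)|$ arbitrarily large. After subtracting $f(1/2)$ times a fixed cutoff equal to $1$ near $1/2$, we may assume that $f(1/2)=f'(1/2)=0$.

Take $\theta_0=f(y)\cos x$. The circle $y=1/2$ is then a level curve of $\rho_0$. We differentiate \eqref{eta} twice in $z$ and use that $\eta_0$ has zero mean. At $z=1/2$ this gives $\eta_0=\p_z\eta_0=0$ and
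\[
\p_z^2\eta_0=-\frac{f''(1/2)}{\rho_s'(1/2)}\cos x .
\]
If $|f''(1/2)|$ is large enough, this contradicts \eqref{constraint}. \qed

\end{document}
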